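\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{\bf The Liouville heat kernel exponent for $k$-coarse MBRW:\\
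existence and sharp order of convergence for all $\gamma<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Liouville heat kernel of the $k$-coarse modified branching random walk on the two dimensional torus. For every $\gamma\in(0,2)$ and every $k\ge1$ we prove that there is a deterministic exponent $\theta(\gamma,k)$ such that almost surely, simultaneously for all $x\ne y$,
$$p_t^\gamma(x,y)=\exp\big(-t^{-\theta(\gamma,k)+o(1)}\big),\qquad t\to0 .$$
We show that $\theta(\gamma,k)\le 1/(1+\frac12\gamma^2)$, and that for large $k$ the difference lies between two universal positive multiples of $(\log k)/k$. Consequently the exponent is nonuniversal among logarithmically correlated fields for every $\gamma\in(0,2)$.
\end{abstract}

\section{Introduction}

Liouville Brownian motion is the diffusion obtained by running planar Brownian motion on the clock of a Gaussian multiplicative chaos. It was constructed in \cite{GRV,Ber}, and its heat kernel was first estimated in \cite{MRVZ,AK}. The off-diagonal decay of this kernel at short times reflects the metric geometry of the chaos, and it is sensitive to features of the underlying field that most other exponents ignore.

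For the Gaussian free field (GFF), Ding, Zeitouni and Zhang \cite{DZZ18} proved that between two fixed points the kernel is $\exp(-t^{-\theta+o(1)})$ for a deterministic $\theta$. Ding and Gwynne \cite{DG} identified $\theta$ as $1/(d_\gamma-1)$, where $d_\gamma$ is the dimension of Liouville quantum gravity. The value of $d_\gamma$ is known only for $\gamma=\sqrt{8/3}$, where much finer heat kernel bounds are available \cite{AKKM}. See \cite{DGo,Ang,CC} for bounds on $d_\gamma$.

This paper concerns the field for which the sensitivity was discovered, the \emph{$k$-coarse modified branching random walk} (MBRW) of \cite{DZ,DZZ17}. Let $\T=\R^2/(4\Z)^2$ and let $k\ge1$ be an integer. Take independent centered Gaussian fields $h_0,h_1,\dots$ on $\T$ with
$$\E h_j(x)h_j(y)=k\log 2\cdot\frac{|B(x,2^{-kj})\cap B(y,2^{-kj})|}{|B(x,2^{-kj})|},$$
and set $h=\sum_jh_j$. The covariance of $h$ is within $6k$ of $\log(1/|x-y|)$, see \cite[Section 2.1]{DZZ17}. For $\gamma\in(0,2)$, let $\mu=e^{\gamma h-\frac12\gamma^2\E h^2}dx$ be the Liouville measure. Let $X$ be a standard Brownian motion (SBM) on $\T$, and $F$ its positive continuous additive functional (PCAF) with Revuz measure $\mu$. The Liouville Brownian motion (LBM) is $Y_t=X_{F^{-1}(t)}$, and the Liouville heat kernel (LHK) $p^\gamma_t(x,y)$ is its continuous transition density with respect to $\mu$. Put
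$$\theta_*=\frac1{1+\frac12\gamma^2}.$$
The main theorem of Ding, Zeitouni and Zhang \cite{DZZ17} states that if $\gamma<1/2$, the points $x\neq y$ are fixed and $k\ge k(\e,x,y)$, then almost surely $-\log p_t^\gamma(x,y)$ lies between $t^{-\theta_*+\e}$ and $t^{-\theta_*-\e}$ for small $t$. To our knowledge this has remained the best result for the MBRW. It does not cover $\gamma\ge1/2$, it does not produce an exponent for any single $k$, and it leaves open whether the exponent could equal $\theta_*$. Our two theorems settle the first two points, and the third for all large $k$.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$ and $k\ge1$. There is a deterministic $\theta=\theta(\gamma,k)\in(0,\theta_*]$ for which the following holds almost surely. For all $\e>0$ and $r\in(0,1]$ there is $T_0>0$ such that
\begin{equation}\label{eq:main}
\exp\big(-t^{-\theta-\e}\big)\le p_t^\gamma(x,y)\le\exp\big(-t^{-\theta+\e}\big)
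\end{equation}
for all $t<T_0$ and all $x,y\in\T$ with $|x-y|\ge r$.
\end{theorem}

\begin{theorem}\label{thm:rate}
There are universal constants $c,C>0$ such that for every $\gamma\in(0,2)$ and $k\ge k_0(\gamma)$,
$$c\,\frac{\log k}k\le\theta_*-\theta(\gamma,k)\le C\,\frac{\log k}k .$$
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:rate}, the sequence $k\mapsto\theta(\gamma,k)$ takes each value at most finitely often. So for every $\gamma\in(0,2)$, bounded perturbations of the logarithmic covariance produce infinitely many heat kernel exponents. For all large $k$ the exponent differs from that of the GFF, and this conclusion needs no estimate on $d_\gamma$. The theorem also shows that the smallest admissible $\e$ in the result of \cite{DZZ17} is of order $(\log k)/k$. We do not determine whether $k(\theta_*-\theta)/\log k$ converges, nor whether $\theta<\theta_*$ for small $k$.
\end{remark}

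\noindent{\bf Heuristic.}
Let $\varphi_n=h_0+\dots+h_{n-1}$. A box $B$ of side $s=2^{-kn}$ has Liouville mass about $\mm(B)=s^{2+\gamma^2/2}e^{\gamma\varphi_n}$. Suppose that macroscopic distances for the length element $e^{\xi\varphi_n}|dx|$, known as Liouville first passage percolation (LFPP), are about $s^{\lambda}$. Tune $\xi$ so that $1-\lambda=(2+\gamma^2/2)/d$ with $d=\gamma/\xi$. At a much finer resolution, the normalized cost of crossing $B$ is then about $\mm(B)^{1/d}$. It therefore takes $\delta^{-1/d}$ boxes of mass $\delta$ to join two points. Following them takes time $\delta^{1-1/d}$ and has probability $\exp(-\delta^{-1/d})$, so $\theta=1/(d-1)$.

For large $k$, a single level has weight $e^{\beta f}$, where $f$ has unit variance and $\beta\asymp\sqrt k$. The critical level for percolation of $f$ is zero and its near-critical window is polynomial. Hence one level changes distances by at most a power of $\beta$. For the converse, paths can avoid $\{f\gg(\log\beta)/\beta\}$, so the weight may be capped at a power of $\beta$. The capped weight $\rho$ satisfies $\E\rho(f)\rho(-f)=O((\log\beta)/\beta)$, and a length--area inequality converts this into a gain of a power of $\beta$ per level.

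\medskip
\noindent{\bf Relation to earlier methods.}
Forcing the LBM through fast regions and delaying it in slow ones is the strategy of \cite{DZZ17,DZZ18}. Subadditivity across scales, Gaussian concentration and amplification by percolation are used for the GFF in \cite{DZZ18,DG}, and the relation between $\lambda$ and $d$ is from \cite{DG}. The GFF analogue of $\theta\le\theta_*$ is due to Ang \cite{Ang}. We implement these ideas through LFPP alone, using only first moments of the fine chaos in the local estimates. This is what covers all $\gamma<2$ and all pairs of points.

Polynomial near-critical windows for smooth Gaussian fields were obtained from the OSSS inequality in \cite{MV}; see also \cite{Mu}, and \cite{Ri} for concentration of the threshold. Our field is not smooth, so we prove the version we need. Planar duality combined with the symmetry $h\mapsto-h$ appears for electrical networks in \cite{BDG}. We have not seen the capping argument of Section~\ref{sec:gain} elsewhere.

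\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:prelim} collects estimates on the coarse field, some planar geometry, and the construction of the LHK for all $\gamma<2$. In Section~\ref{sec:lfpp} we construct the LFPP exponent and define $\theta$. The two bounds in \eqref{eq:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}.

\medskip
\noindent{\bf Notation convention.}
Set
$$L=2^k,\qquad\kappa=\log L,\qquad s_n=L^{-n},\qquad d_0=2+\tfrac12\gamma^2 .$$
An $\ell$-box is a closed axis-parallel square of side $\ell$. For a box $B$, its center is $c_B$, and $uB$ is the concentric box with $u$ times the side. We call $3B$ the \emph{triple} of $B$. The $s_n$-boxes of the standard grid of $\T$ form $\BD_n$, and are said to have level $n$. We write $\P,\E$ for the field and $P^x,E^x$ for the SBM. Events indexed by $N$ hold \emph{with overwhelming probability} (w.o.p.) if they fail with probability $O(e^{-KN})$ for every $K$. Before Section~\ref{sec:rate}, constants $c,C$ may depend on the fixed parameters and, in statements about a fixed realization, on $h$.

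\section{Preliminaries}\label{sec:prelim}

\subsection{The coarse field}

Let $\mathcal W$ be a planar white noise and $f(x)=\pi^{-1/2}\mathcal W(B(x,1))$. This field is stationary and isotropic, has unit variance and range of dependence $2$, and satisfies $\E(f(x)-f(y))^2\le2|x-y|$. We use its continuous version. The planar MBRW is given by $h_j(x)=\sqrt\kappa f_j(x/s_j)$, with independent copies $f_j$ of $f$. On a box of side at most $2$, the planar and toroidal sequences $(h_j)$ have the same law.

The coarse field $\varphi_n=\sum_{j<n}h_j$ satisfies
$$\Var\varphi_n(x)=\kappa n,\qquad \E(\varphi_n(x)-\varphi_n(y))^2\le2\kappa|x-y|/s_n .$$
The field $\varphi_{n+m}-\varphi_n$ is independent of $\varphi_n$ and has range of dependence $2s_n$. In the plane, $(\varphi_{n+m}-\varphi_n)(z+s_n\,\cdot)$ has the law of $\varphi_m$.

We use two standard facts about a continuous centered Gaussian field $g$, see \cite{Ad,Le}. If $\E(g(x)-g(y))^2\le v|x-y|/\ell$ on an $\ell$-box, then the maximum of $g$ there has mean at most $C\sqrt v$. If $\Psi$ is $1$-Lipschitz for the supremum norm and $\Var g(x)\le\sigma^2$ for all $x$, then
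\begin{equation}\label{eq:conc}
\P(|\Psi(g)-\E\Psi(g)|\ge u)\le2e^{-u^2/2\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:coarse}
Fix $K>0$, and let $U$ be $\T$ or a box in the plane.
\begin{enumerate}[(i)]
\item $\P(\max_U|\varphi_n|>3\kappa n)\le Cs_n^2$.
\item W.o.p., $|\varphi_n(x)-\varphi_{n'}(y)|\le N^{0.9}$ for all $0\le n\le n'\le\min\{n+\lceil\sqrt N\rceil,3N\}$ and all $x,y\in U$ with $|x-y|\le Ks_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximum of $\pm\varphi_n$ on an $s_n$-box has bounded mean. So (i) follows from \eqref{eq:conc} and a union bound over $Cs_n^{-2}$ boxes. For (ii), fix $n,n'$ and two $s_{n'}$-boxes within distance $Ks_n$. As $x$ and $y$ range over these boxes, $\pm(\varphi_n(x)-\varphi_{n'}(y))$ has variance $O(\sqrt N)$ and a maximum of bounded mean. It exceeds $N^{0.9}$ with probability at most $2e^{-cN^{1.3}}$, and there are $e^{O(N)}$ choices.
\end{proof}

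\subsection{Rings and necklaces}

A \emph{ring} around a box $B$ is a polygonal Jordan curve in $\inte(3B)\setminus B$ that encloses $B$. It is \emph{central} if it lies in $\frac52B\setminus\frac32B$. By decomposition into simple loops, any closed polygonal curve in $\inte(3B)\setminus B$ with nonzero winding number about $B$ contains a ring.

Now tile the plane by a grid of congruent boxes. A \emph{necklace} around $B$ is a cyclic sequence of distinct tiles such that consecutive tiles share a side, the polygon through their centers encloses $B$, and their triples lie in $3B\setminus\inte B$. It is \emph{central} if the triples lie in $\frac52B\setminus\frac32B$.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(i)]
\item Rings around two tiles that share a side intersect.
\item Given a necklace around $B$ and a ring around each of its tiles, the union of these rings contains a ring around $B$.
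\item Suppose that the interiors of finitely many Jordan curves cover a connected set $\cK$. Keep the curves whose interiors meet $\cK$ and are maximal for inclusion. Their interiors cover $\cK$, and the union of the kept curves is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Two Jordan curves intersect if their interiors overlap and are not nested. In (i) the interiors overlap, and they are not nested because each tile touches the boundary of the triple of the other. In (iii) the overlap graph of the kept interiors is connected because $\cK$ is. For (ii), use (i) to pass from each ring to the next. Triples are convex, so the resulting closed curve is homotopic, within their union, to the polygon through the centers.
\end{proof}

\begin{lemma}\label{lem:peierls}
There are universal $p_0\in(\frac12,1)$ and $c,C>0$ with the following property. Tile the plane by $\ell'$-boxes, each good with probability at least $p_0$. Assume that tiles whose triples are pairwise more than $2\ell'$ apart have independent states. Then any given $\ell$-box has a central necklace of good tiles with probability at least $1-Ce^{-c\ell/\ell'}$.
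\end{lemma}
\begin{proof}
We may assume that $\ell/\ell'$ is large. If there is no such necklace, planar duality gives a self-avoiding $*$-connected path of $j=\lceil c\ell/\ell'\rceil$ bad tiles in the annulus. There are at most $C(\ell/\ell')^28^j$ such paths, and each contains at least $j/121$ tiles with independent states.
\end{proof}

The next lemma is a form of Besicovitch's inequality \cite{Be}.

\begin{lemma}\label{lem:bes}
Let $\rho_1,\rho_2$ be positive and continuous on a box $S$. Let $a_1$ be the distance in $S$ between the left and right sides for $\rho_1|dx|$, and $a_2$ the distance between the bottom and top for $\rho_2|dx|$. Then $a_1a_2\le\int_S\rho_1\rho_2$.
\end{lemma}
\begin{proof}
Let $u_1$ and $u_2$ be the corresponding distances from the left side and from the bottom. By the Poincar\'e--Miranda theorem, the image of the Lipschitz map $(u_1,u_2)$ contains $(0,a_1)\times(0,a_2)$. Its Jacobian is at most $\rho_1\rho_2$ in absolute value. Apply the area formula.
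\end{proof}

\subsection{Construction of the LBM and LHK}

Since \cite{DZZ17} treats $\gamma<1/2$ only, we give the details. Following Kahane \cite{Ka}, $\mu$ is the limit of the martingale $\mu^{(n)}=e^{\gamma\varphi_n-\gamma^2\kappa n/2}dx$. Let $\zeta(q)=d_0q-\gamma^2q^2/2$. Since $\zeta(1)=2$ and $\zeta'(1)>0$, we may fix $q\in(1,2)$ with $\zeta(q)>2$. For $b\in\BD_n$, Jensen's inequality gives $\E\mu^{(n)}(b)^q+\E\mu^{(n+1)}(b)^q\le Cs_n^{\zeta(q)}$. Given $\varphi_n$, the increments $\mu^{(n+1)}(b)-\mu^{(n)}(b)$ are centered and split into boundedly many independent families. The von Bahr--Esseen inequality therefore gives
$$\E|\mu^{(n+1)}(B)-\mu^{(n)}(B)|^q\le C(s_m/s_n)^2s_n^{\zeta(q)},\qquad B\in\BD_m,\ n\ge m .$$
So the martingale converges in $L^q$, and $\E\mu(B)^q\le Cs_m^{\zeta(q)}$.

We have $\mu=e^{\gamma\varphi_n-\gamma^2\kappa n/2}\mu_n$, where $\mu_n$ is the chaos of $(h_j)_{j\ge n}$. The mean of $\mu_n$ is Lebesgue measure, and its range of dependence is $2s_n$. Define
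$$\mm(B)=s_n^{d_0}e^{\gamma\varphi_n(c_B)},\qquad B\in\BD_n .$$
The mass $\mu(B)$ can be far larger than $\mm(B)$. Part (ii) of the next lemma lets us walk around such boxes.

\begin{lemma}\label{lem:mass}
Let $m=\lceil\sqrt N\rceil$. W.o.p., for all $1\le n\le N$ and $B\in\BD_n$:
\begin{enumerate}[(i)]
\item $\mu(B)\ge\mm(B)e^{-3N^{0.9}}$;
\item for some $u\in[\frac32,\frac52]$, the $s_{n+m}$-neighborhood of $\Sigma_B=\partial(uB)$ has mass at most $\mm(B)e^{3N^{0.9}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coarse}(ii), w.o.p.\ the density $d\mu/d\mu_{n+m}$ on $3B$ is within a factor $e^{2N^{0.9}+O(\sqrt N)}$ of $s_n^{-2}\mm(B)$. The box $B$ contains at least $cL^m$ boxes of level $n+m$ with independent $\mu_{n+m}$-masses. By scaling, each of these masses exceeds $s_{n+m}^2/2$ with a fixed positive probability. Likewise, there are at least $cL^m$ curves $\partial(uB)$ whose neighborhoods have independent $\mu_{n+m}$-masses. By Markov's inequality, each of these is at most $2s_n^2$ with probability at least $1/2$. In either case all trials fail with probability at most $\exp(-cL^m)$. Take a union bound over $B$.
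\end{proof}

The moment bound above, Lemmas~\ref{lem:coarse}(i) and~\ref{lem:mass}(i), the inequality $d_0+3\gamma<10$ and Borel--Cantelli give a deterministic $a\in(0,1)$ such that almost surely
\begin{equation}\label{eq:vol}
cr^{10}\le\mu(B(x,r))\le Cr^a\qquad(x\in\T,\ r\le1).
\end{equation}
Fix such a realization. If $\nu\le\mu$ has total mass at most $v\le1/2$, then
\begin{equation}\label{eq:pot}
\int\log\frac4{|x-y|}\,\nu(dy)\le\int_0^4\min\{v,Cr^a\}\frac{dr}r\le Cv\log\frac1v .
\end{equation}
In particular $\mu$ has bounded potential. So the PCAF $F$ is defined from every starting point, and the Revuz formula holds at every point \cite[Section 5.1]{FOT}. Let $\tau_U$ be the exit time of $X$ from $\inte U$.

\begin{lemma}\label{lem:exit}
Let $0<v\le1/2$.
\begin{enumerate}[(i)]
\item If $U$ is a ball of diameter at most $1$ and $\mu(U)\le v$, then $E^zF(\tau_U)\le Cv\log(1/v)$ for $z\in U$.
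\item If $B$ is a box of side at most $1/5$ and $\mu(B)\ge v$, then $P^z(F(\tau_{3B})\ge cv)\ge c/\log(1/v)$ for $z\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Green functions of $U$ and $3B$ are at most $C\log(4/|x-y|)$, so (i) follows from \eqref{eq:pot}. For (ii), let $F'\le F$ be the PCAF of $(v/\mu(B))\mu|_B$, and put $Z=F'(\tau_{3B})$. The Green function of $3B$ is bounded below on $B\times B$, so $E^zZ\ge cv$. By the Markov property and \eqref{eq:pot},
$$E^zZ^2\le2E^zZ\,\sup_yE^yZ\le Cv\log(1/v)E^zZ .$$
Apply the Paley--Zygmund inequality.
\end{proof}

Use (ii) and \eqref{eq:vol} for the $3^{-j}$-boxes centered at the starting point. Between the exits from the $j$th box and from its triple, $F$ increases with conditional probability at least $c/j$. As $\sum1/j=\infty$, $F$ becomes positive immediately, and by the Markov property it is strictly increasing. Repeated use of (ii) at a fixed scale gives $F(\infty)=\infty$. Thus $Y$ is a continuous strong Markov process. We construct its kernel by the spectral method of \cite{MRVZ}.

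\begin{lemma}\label{lem:hk}
The LBM has a symmetric, jointly continuous transition density $p^\gamma_t$ with respect to $\mu$. For small $t$ we have $p^\gamma_t\le Ct^{-4}$, and
$$p^\gamma_u(z,y)\ge\frac1{2\mu(\T)}\qquad\text{if }u\in[t/2,t]\text{ and }|z-y|\le t^{20/a}.$$
\end{lemma}
\begin{proof}
Let $q_u$ be the heat kernel of the SBM and $g=\int_0^\infty(q_u-\frac1{16})du$. Then $g(x,y)$ is $\frac1\pi\log\frac1{|x-y|}$ plus a Lipschitz function. By \eqref{eq:vol}, the map $x\mapsto g(x,\cdot)$ from $\T$ to $L^2(\mu)$ is bounded and $(a/4)$-H\"older. Put $\cG\psi=\int g(\cdot,y)\psi(y)\mu(dy)$. If $\psi\ne0$ and $\int\psi\,d\mu=0$, then
$$\int\psi\,\cG\psi\,d\mu=\int_0^\infty\|q_{u/2}*(\psi\mu)\|_{L^2(dx)}^2du>0 .$$
So the compression of $\cG$ to mean-zero functions is positive definite and Hilbert--Schmidt. Let $(e_j)_{j\ge1}$ be an orthonormal eigenbasis, with eigenvalues $1/\alpha_j$. Then $\sum_{j\ge1}\alpha_j^{-2}<\infty$. Since $e_j-\alpha_j\cG e_j$ is constant, $e_j$ has a version whose supremum and H\"older constant are at most $C\alpha_j$. Define
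$$p^\gamma_t(x,y)=\frac1{\mu(\T)}+\sum_{j\ge1}e^{-\alpha_jt}e_j(x)e_j(y).$$
For $t\le1$, its supremum and H\"older constant are at most $C+C\sum_j\alpha_j^2e^{-\alpha_jt}\le Ct^{-4}$. Also $p^\gamma_t(y,y)\ge1/\mu(\T)$. These facts give the stated bounds.

It remains to identify $p^\gamma_t$ with the transition density. For bounded $\psi$ of mean zero, the Revuz formula shows that $\cG\psi(X_u)+\int_0^u\psi(X)\,dF$ is a martingale under every $P^x$. It is bounded up to time $F^{-1}(t)$, so
$$\cG\psi(x)-E^x\cG\psi(Y_t)=\int_0^tE^x\psi(Y_u)\,du .$$
Taking $\psi=e_j$ gives $E^xe_j(Y_t)=e^{-\alpha_jt}e_j(x)$. The same identity shows that $\psi\mapsto\int_{t_1}^{t_2}E^x\psi(Y_u)du$ is continuous for the $L^2(\mu)$ norm on bounded functions. For $0<t_1<t_2$ it agrees with $\int_{t_1}^{t_2}\int p^\gamma_u(x,y)\psi(y)\mu(dy)du$ on constants and on each $e_j$, hence for all bounded $\psi$. Take $\psi$ continuous and differentiate in $t_2$.
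\end{proof}

\section{Distances for the coarse field}\label{sec:lfpp}

\subsection{The LFPP exponent}

We work in the plane and fix $\xi\ge0$. For a finite union of segments $\Gamma$, let $w_n(\Gamma)=\int_\Gamma e^{\xi\varphi_n}|dx|$. Let $\sR_n(B)$ be the infimum of $w_n$ over rings around $B$. Let $\sD_n(B)$ be its infimum over polygonal paths in $3B$ from $B$ to $\partial(3B)$.

We first introduce a submultiplicative version of $\sR_n$. Put $M=\sqrt L$ and $B_0=[0,M]^2$; this choice of $M$ matters only in Section~\ref{sec:rate}. Tile the plane by the grid of $Ms_n$-boxes with a vertex at the origin. When $L^n\ge4$, define
$$W_n=\min_{\text{necklaces around }B_0}\ \sum_{b\text{ in the necklace}}s_n\max_{3b}e^{\xi\varphi_n}.$$
The polygon through the centers shows that $\sR_n(B_0)\le MW_n$. Conversely, if $L^n\ge8$ and $\Gamma$ is a central ring around $B_0$, then
\begin{equation}\label{eq:Wring}
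W_n\le\frac9M\,e^{\xi o_n}w_n(\Gamma),
\end{equation}
where $o_n$ is the largest oscillation of $\varphi_n$ on a triple contained in $3B_0$. Indeed, the tiles that meet $\Gamma$ contain a necklace, $\Gamma$ has length at least $Ms_n$ in each of their open triples, and no point lies in more than nine open triples. Using a fixed necklace of $O(L^n)$ tiles, we also get
\begin{equation}\label{eq:W2}
\E W_n^2\le C\,\E\max_{3b}e^{2\xi\varphi_n}\le e^{O(n)},
\end{equation}
where $b$ is any tile and $C$ is universal.

Take an optimal necklace for $W_n$. Around each of its tiles, take an optimal necklace of $Ms_{n+m}$-boxes for the independent field $\varphi_{n+m}-\varphi_n$. By Lemma~\ref{lem:top}(ii), applied to the polygons through the centers, these contain a necklace around $B_0$. Conditioning on $\varphi_n$ and rescaling gives $\E W_{n+m}\le\E W_n\,\E W_m$. Hence
\begin{equation}\label{eq:lambda}
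\lambda=\lambda(\xi):=-\lim_{n\to\infty}\frac{\log\E W_n}{\kappa n}\quad\text{exists, and}\quad\E W_n\ge s_n^\lambda\ \text{ whenever }L^n\ge4 .
\end{equation}
The limit is finite by Lemma~\ref{lem:coarse}(i), and $\lambda(0)=0$.

\begin{prop}\label{prop:lfpp}
The function $\lambda$ is nonnegative and $3$-Lipschitz. For every box $B$ and $\eta>0$:
\begin{enumerate}[(i)]
\item $\sR_n(B)\le s_n^{\lambda-\eta}$ w.o.p.;
\item if $\lambda<1$, then $\sD_n(B)\ge s_n^{\lambda+\eta}$ w.o.p.
\end{enumerate}
\end{prop}

The proof uses the following amplification lemma, in which the $o(n)$ terms are deterministic.

\begin{lemma}\label{lem:boost}
Let $B$ be a box of side at least $1$ and $B'$ any box. Let $n$ range over an infinite set of integers, and let $u_n>0$.
\begin{enumerate}[(i)]
\item If $\P(\sR_n(B)\le u_n)\ge p_0$, then $\sR_n(B')\le u_ne^{o(n)}$ w.o.p. Moreover $\E W_n\le u_ne^{o(n)}+O(e^{-Kn})$ for every $K$.
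\item If $\P(\sD_n(B)\ge u_n)\ge p_0$, then $\sD_n(B')\ge u_ne^{-o(n)}$ w.o.p.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\lceil\sqrt n\rceil$ and $\psi=\varphi_{n+m}-\varphi_m$. Tile the plane by boxes whose side is $s_m$ times that of $B$. Call a tile good if the relevant inequality holds for it, with $\psi$ in place of $\varphi_n$ and $s_mu_n$ in place of $u_n$. By scaling and Lemma~\ref{lem:peierls}, w.o.p.\ $B'$ has a central necklace of good tiles. By Lemma~\ref{lem:coarse}(ii), w.o.p.\ $|\psi-\varphi_n|\le2n^{0.9}$ on $3B'$.

In case (i), the necklace has $O(L^{2m})=e^{o(n)}$ tiles, so Lemma~\ref{lem:top}(ii) gives a central ring of weight at most $u_ne^{o(n)}$. For the bound on $\E W_n$, take $B'=B_0$. Use \eqref{eq:Wring} with Lemma~\ref{lem:coarse}(ii) on the good event, and \eqref{eq:W2} with Cauchy--Schwarz on its complement. In case (ii), every path from $B'$ to $\partial(3B')$ meets a tile of the necklace and reaches the boundary of its triple.
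\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lfpp}]
By Markov's inequality, $\sR_n(B_0)\le M\E W_n/(1-p_0)$ with probability at least $p_0$. So (i) follows from Lemma~\ref{lem:boost}(i). By (i) and Lemma~\ref{lem:coarse}(i), the ring weight at another parameter $\xi'$ is at most $s_n^{\lambda(\xi)-\eta-3|\xi-\xi'|}$ with probability tending to one. Lemma~\ref{lem:boost}(i) gives $\lambda(\xi')\ge\lambda(\xi)-3|\xi-\xi'|$, which is the Lipschitz bound.

We turn to (ii), which is trivial if $\xi=0$. By Lemma~\ref{lem:boost}(ii), it suffices to rule out that for some $\eta>0$ and infinitely many $n$,
$$\P\big(\sD_n([0,1]^2)\le s_n^{\lambda+\eta}\big)\ge1-p_0 .$$
Assume this, and restrict to such $n$. Fix $\alpha\in(0,\frac12)$ with $3\xi\sqrt\alpha\le\eta/4$, and put $m=\lfloor\alpha n\rfloor$. For $s_m$-boxes $b,b'$, let $Z(b,b')$ be the infimum of $w_n$ over paths from $b$ to $b'$ in $B(c_b,5)$. A union bound over the grid boxes containing the endpoints of a crossing yields deterministic $b,b'$ such that $v=c_{b'}-c_b$ has length in $[\frac12,4]$ and
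$$\P\big(Z(b,b')\le s_n^{\lambda+\eta}\big)\ge cs_m^4 .$$
The function $\log Z(b,b')$ is $\xi$-Lipschitz in $\varphi_n$. By \eqref{eq:conc}, its mean is at most $\log s_n^{\lambda+\eta}+3\xi\sqrt\alpha\,\kappa n$ for large $n$. A second application of \eqref{eq:conc} gives
\begin{equation}\label{eq:pair}
\P\big(Z(b,b')\le s_n^{\lambda+\eta/2}\big)\to1 .
\end{equation}
Next, $\max_{3b}\varphi_m=o(n)$ in probability. Applying (i) to $\varphi_n-\varphi_m$, we find that with probability tending to one,
\begin{equation}\label{eq:glue}
\sR_n(b)\le s_ms_{n-m}^\lambda e^{o(n)}\le s_n^{\lambda+\alpha(1-\lambda)/2}.
\end{equation}
This is where $\lambda<1$ is used.

Both estimates are invariant under translations and under rotation by $\pi/2$. Let $\tilde B$ be a fixed $1000$-box. In the lattice $\Z v+\Z v^\perp$, choose a closed walk of bounded length that stays within distance $10$ of $\partial(2\tilde B)$ and winds once around $\tilde B$. Center an $s_m$-box at each of its vertices. Use \eqref{eq:pair} along each edge and \eqref{eq:glue} at each vertex. Each path meets the rings at both of its ends, so their union contains a ring around $\tilde B$. Thus $\P(\sR_n(\tilde B)\le s_n^{\lambda+\eta'})\to1$ for some $\eta'>0$. By Lemma~\ref{lem:boost}(i), this contradicts \eqref{eq:lambda}, and (ii) is proved.

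Finally, suppose that $\lambda<0$. A crossing of $[0,3]^2$ joins one of finitely many unit boxes to the boundary of its triple. By (ii), the horizontal crossing distance for $e^{\xi\varphi_n}$ and the vertical one for $e^{-\xi\varphi_n}$ both tend to infinity in probability. Their product is at most $9$ by Lemma~\ref{lem:bes}, a contradiction.
\end{proof}

\subsection{Fast and slow boxes}

By Proposition~\ref{prop:lfpp} and the intermediate value theorem, we can fix $\xi\in(0,\gamma/d_0]$ with $\lambda(\xi)=1-d_0\xi/\gamma$. For the rest of the paper, let $\lambda=\lambda(\xi)\in[0,1)$ and
\begin{equation}\label{eq:theta}
d=\frac\gamma\xi=\frac{d_0}{1-\lambda},\qquad\theta=\frac1{d-1}\in(0,\theta_*].
\end{equation}
(Once \eqref{eq:main} is proved, it shows that $\xi$ is unique.) Since $\lambda\le3\xi$, we have $\gamma/10\le\xi\le1/2$.

We return to the torus. In the next proposition, (b) says that every box is slow to cross and (c) that it can be circled fast, both on the time scale $\mm(B)$.

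\begin{prop}\label{prop:env}
Almost surely there is a sequence $1\le\Lambda_N=e^{o(N)}$ such that the following hold for all large $N$, all $1\le n\le N$ and all $B\in\BD_n$. Here $\Lambda=\Lambda_N$ and $w=s_{2N}^{-\lambda}w_{2N}$.
\begin{enumerate}[(a)]
\item $\Lambda^{-1}\le\mm(B')/\mm(B)\le\Lambda$ if $B'$ is the parent of $B$, or a level $n$ box that meets $B$.
\item $\mu(B)\ge\mm(B)/\Lambda$.
\item There are a ring $\Sigma_B=\partial(uB)$, $u\in[\frac32,\frac52]$, and a radius $r_B\in[s_n/\Lambda,s_n]$ such that $\mu(B(z,r_B))\le\Lambda\mm(B)$ for all $z\in\Sigma_B$.
\item There is a ring $\Gamma_B$ around $B$ with $w(\Gamma_B)\le\Lambda\mm(B)^{1/d}$.
\item Every polygonal path from $B$ to $\partial(3B)$ has $w$-weight at least $\mm(B)^{1/d}/\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
By Borel--Cantelli, it suffices to prove each item w.o.p.\ with $\Lambda=e^{\eta N}$, for every $\eta>0$. Items (a)--(c) follow from Lemmas~\ref{lem:coarse} and~\ref{lem:mass}. For (d) and (e), rescale $3B$ and apply Proposition~\ref{prop:lfpp} to $\varphi_{2N}-\varphi_n$, which has $2N-n\ge N$ levels. On $3B$, the field $\varphi_n$ is within $N^{0.9}$ of $\varphi_n(c_B)$. By \eqref{eq:theta},
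$$s_{2N}^{-\lambda}\cdot s_ne^{\xi\varphi_n(c_B)}s_{2N-n}^\lambda=s_n^{1-\lambda}e^{\xi\varphi_n(c_B)}=\mm(B)^{1/d}.$$
A union bound over the $e^{O(N)}$ boxes completes the proof.
\end{proof}

In Sections~\ref{sec:lower} and~\ref{sec:upper} we fix a realization satisfying \eqref{eq:vol} and Proposition~\ref{prop:env}. Given a small $\delta>0$, let $N$ be the least integer with $s_N\le\delta^{21/a}$. Then $N$ and $\Lambda$ are both $\delta^{-o(1)}$ as $\delta\to0$. By \eqref{eq:vol} and (b),
\begin{equation}\label{eq:bottom}
\mu(B(z,10s_N))\le\delta\quad(z\in\T),\qquad\mm(B)\le\delta\quad(B\in\BD_N).
\end{equation}
At each fixed level $\mm$ has a positive minimum. So the boxes with $\mm(B)\le\delta$ become uniformly small as $\delta\to0$, and Lemma~\ref{lem:top}(iii) applies to rings around them. All $o(1)$ terms in these two sections are uniform in $x$ and $y$.

\section{Lower bound}\label{sec:lower}

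\subsection{Lower bound for hitting probability}

\begin{lemma}\label{lem:hit}
Let $\varsigma$ be the hitting time of $B(y,10s_N)$ by the LBM. For all $x,y\in\T$,
$$P^x\big(\varsigma\le\delta^{1-1/d-o(1)}\big)\ge\exp\big(-\delta^{-1/d-o(1)}\big).$$
\end{lemma}
\begin{proof}
{\bf Step 1: a connected set of small weight.}
For $z\in\{x,y\}$, choose nested boxes $B_n(z)\in\BD_n$ containing $z$. Let $\cK$ be the union of the rings $\Gamma_B$ over all $B\in\BD_1$, and over all $B\in\BD_n$, $2\le n\le N$, contained in $3B_{n-1}(x)$ or $3B_{n-1}(y)$. The level $n$ rings attached to $3B_{n-1}(z)$ form a connected set, by Lemma~\ref{lem:top}(i). This set contains a point of $B_{n-1}(z)$ and a point outside $3B_{n-1}(z)$, so it meets $\Gamma_{B_{n-1}(z)}$. Hence $\cK$ is connected, and it comes within $3s_N$ of $x$ and of $y$. It consists of $O(N)$ rings, and $\mm(B)\le\Lambda\mu(\T)$ by (b). So (d) gives $w(\cK)\le\delta^{-o(1)}$.

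\medskip\noindent{\bf Step 2: covering by cells.}
Call a box $B$ of level $n\in[1,N]$ admissible if $n=N$, or if $\mm(B)\le\delta$ and $B$ is at distance more than $10s_n$ from $\{x,y\}$. The maximal admissible boxes are called cells. They cover $\T$, and they all satisfy $\mm(B)\le\delta$ by \eqref{eq:bottom}.

The parent of a cell is not admissible. For $O(N)$ cells this is because the parent is close to $x$ or $y$. Every other cell has $\mm(B)\ge\delta/\Lambda$ by (a). If such a cell meets $\cK$, then $\cK$ joins $B$ to $\partial(3B)$, so $w(\cK\cap3B)\ge\delta^{1/d+o(1)}$ by (e). Each point lies in at most $16N$ triples of boxes of level at most $N$. Therefore at most $\delta^{-1/d-o(1)}$ cells meet $\cK$.

Apply Lemma~\ref{lem:top}(iii) to the rings $\Sigma_B$ of these cells. We obtain a connected union of at most $\delta^{-1/d-o(1)}$ rings. One of them encloses a point within $3s_N$ of $x$. Its cell must have level $N$, by the definition of admissibility, so this ring passes within $5s_N$ of $x$. The same holds for $y$.

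\medskip\noindent{\bf Step 3: a chain of balls.}
We claim that there are balls $B(z_i,r_i)$, $0\le i\le I$, with $I\le\delta^{-1/d-o(1)}$, $z_0=x$, $z_I=y$ and $r_0=r_I=10s_N$, such that
$$|z_{i+1}-z_i|\le r_i/2,\qquad\tfrac12\le r_{i+1}/r_i\le2,\qquad\mu(B(z_i,r_i))\le v:=\Lambda\delta .$$
Step from $x$ onto the nearby ring, follow a sequence of distinct intersecting rings to the one near $y$, and step to $y$. Along $\Sigma_B$ use radius $r_B$, which takes $O(\Lambda)$ steps. At each junction, including the first and last, keep the center fixed and change the radius in $O(N)$ steps. The intermediate balls lie in the larger of the two balls at the junction. The mass bound thus follows from (c) and \eqref{eq:bottom}.

Started in $\overline B(z_i,r_i/8)$, the SBM hits $\overline B(z_{i+1},r_{i+1}/8)$ before leaving $B(z_i,r_i)$ with probability at least a universal $c_0>0$. By Lemma~\ref{lem:exit}(i) and Markov's inequality, with probability at least $c_0/2$ it does so while $F$ increases by at most $Cv\log(1/v)$. The strong Markov property gives $P^x(\varsigma\le CIv\log(1/v))\ge(c_0/2)^I$.
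\end{proof}

\subsection{Proof of the lower bound in (\ref{eq:main})}

Fix $\eta>0$ and take $\delta=t^{(1+\eta)d/(d-1)}$. For small $t$ we have $\delta^{1-1/d-o(1)}\le t/2$ and $10s_N\le t^{20/a}$. By the strong Markov property and Lemmas~\ref{lem:hk} and~\ref{lem:hit},
$$p_t^\gamma(x,y)\ge E^x\big[p^\gamma_{t-\varsigma}(Y_\varsigma,y);\,\varsigma\le t/2\big]\ge\frac1{2\mu(\T)}\exp\big(-t^{-(1+\eta)\theta-o(1)}\big).$$
Choose $\eta<\e/\theta$. \qed

\section{Proof of the upper bound in (\ref{eq:main})}\label{sec:upper}

Let $\varsigma$ now denote the time at which the LBM started at $x$ leaves $B(x,r/2)$. If $|x-y|\ge r$, every point is at distance at least $r/2$ from $x$ or from $y$. By the semigroup property, symmetry and Lemma~\ref{lem:hk},
$$p_t^\gamma(x,y)=\int p^\gamma_{t/2}(x,z)p^\gamma_{t/2}(y,z)\mu(dz)\le Ct^{-4}\sup_{x'}P^{x'}(\varsigma\le t).$$
Apply Lemma~\ref{lem:slow} below with $\delta=t^{(1-\eta)d/(d-1)}$, where $0<\eta<\min\{1,\e/\theta\}$. It bounds the supremum by $\exp(-t^{-(1-\eta)\theta+o(1)})$. This proves the upper bound, and hence Theorem~\ref{thm:main}. \qed

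\begin{lemma}\label{lem:slow}
For fixed $r$ and all $x\in\T$,
$$P^x\big(\varsigma\le\delta^{1-1/d+o(1)}\big)\le\exp\big(-\delta^{-1/d+o(1)}\big).$$
\end{lemma}
\begin{proof}
This time the cells are the maximal boxes of level in $[1,N]$ with $\mm(B)\le\delta$. They cover $\T$ by \eqref{eq:bottom}. By (a) and (b), each has $\mu(B)\ge v:=\delta/\Lambda^2$. Set $\tau_0=0$. Let $B_i$ be the first cell, in a fixed enumeration, that contains $X_{\tau_i}$, and let $\tau_{i+1}$ be the next exit time of $X$ from $\inte(3B_i)$.

Suppose that $X$ leaves $B(x,r/2)$ by time $\tau_J$. Its path up to the exit is covered by the $9J$ boxes that make up $3B_0,\dots,3B_{J-1}$. By (a) and (d), their rings have total weight at most $J\delta^{1/d-o(1)}$. By Lemma~\ref{lem:top}(iii), these rings contain a connected set that comes within $o(1)$ of both $x$ and $\partial B(x,r/2)$. Fix a level $n_1$ with $s_{n_1}\le r/20$. The connected set joins some box of $\BD_{n_1}$ to the boundary of its triple, so by (e) its weight is at least $\delta^{o(1)}$. Consequently there is an integer $J=\delta^{-1/d+o(1)}$, depending on neither $x$ nor the Brownian path, such that $\varsigma\ge F(\tau_J)$.

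By Lemma~\ref{lem:exit}(ii), each increment $F(\tau_{i+1})-F(\tau_i)$ is at least $cv$ with conditional probability at least $p=c/\log(1/v)$, given the past. The number of such increments among the first $J$ dominates a binomial variable with parameters $J$ and $p$. Hence $P^x(\varsigma<cvpJ/2)\le e^{-pJ/8}$.
\end{proof}

\section{The exponent for large $k$}\label{sec:rate}

In this section constants are universal, $k\ge k_0(\gamma)$ is large, and we work in the plane. Write $\xi\varphi_1=\beta f$, where $\beta=\xi\sqrt\kappa$. Since $\gamma/10\le\xi\le1/2$,
$$\log\beta=(\tfrac12+o(1))\log k,\qquad4\beta^2\le\log L\le100\beta^2/\gamma^2 .$$
So every fixed power of $\beta$ is $L^{o(1)}$, while $e^{-\beta^3}$ is smaller than every fixed power of $1/L$. By \eqref{eq:theta},
$$\theta_*-\theta=\frac{d_0\lambda}{(d_0-1)(d_0-1+\lambda)}\in[\lambda/3,\,2\lambda].$$
Theorem~\ref{thm:rate} therefore follows from
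\begin{equation}\label{eq:goal}
\tfrac15\log k\le\kappa\lambda\le C\log k .
\end{equation}

\subsection{Near-critical level sets}

\begin{lemma}\label{lem:threshold}
Let $\delta\le1$, and let $b$ be an $r$-box with $r\ge100$. Write $m_e$ for the midpoint of an edge $e$ of $\delta\Z^2$, and set
$$T=\min_\Gamma\max_{e\in\Gamma}f(m_e),$$
the minimum being over rings around $b$ made of edges of $\delta\Z^2$. Then $\E|T|\le Cr^{-c}$, uniformly in $\delta$.
\end{lemma}
\begin{proof}
Declare $e$ open if $f(m_e)\le0$. This bond percolation has the symmetries of the lattice. It is positively associated, because the covariances are nonnegative \cite{Pitt}. It is self-dual, because an edge and its dual have the same midpoint and $-f$ has the law of $f$. So lattice squares are crossed with probability at least $1/2$.

We use \cite[Theorem 1]{KST}: for each aspect ratio there is a homeomorphism $\psi$ of $[0,1]$ such that, for every invariant positively associated bond percolation on $\Z^2$ and at every scale, the probability of crossing a rectangle the long way is at least $\psi$ of the probability of crossing it the short way. With positive association, this bounds the probabilities of primal and dual circuits and crossings in annuli of fixed shape from below, uniformly in $\delta$. In particular
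\begin{equation}\label{eq:rsw}
\P(T\le0)\ge c,\qquad\P(T>0)\ge c .
\end{equation}
Annuli more than $2$ apart are independent. So an open path joins a given ball of radius $5$ to distance $u$ from it with probability at most $Cu^{-c}$, and we may take $c<1$.

Split the white noise along the unit squares $S$ of $\Z^2$. For the finitely many edges in $3b$ we can write $f(m_e)=\sum_S\langle a_{e,S},\omega_S\rangle$, where the $\omega_S$ are independent finite dimensional standard Gaussian vectors and $|a_{e,S}|^2=|S\cap B(m_e,1)|/\pi$. At most nine terms are nonzero, so $\sum_S|a_{e,S}|\le3$. Since $T$ is a minimum of maxima of these linear forms,
\begin{equation}\label{eq:grad}
\sum_S|\nabla_ST|\le3\qquad\text{almost everywhere.}
\end{equation}

Let $\omega^S$ be $\omega$ with $\omega_S$ resampled. Suppose that an algorithm determines $\Phi={\bf 1}_{T>0}$ by revealing coordinates one at a time, and reveals $\omega_S$ with probability $\pi_S$. The two-function form of the OSSS inequality \cite{OSSS} states that
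\begin{equation}\label{eq:osss}
|\Cov(\Phi,T)|\le\sum_S\pi_S\,\E|T(\omega)-T(\omega^S)| .
\end{equation}
We recall its proof, which applies to continuous coordinates. Let $\omega'$ be an independent copy of $\omega$. Let $u^j$ equal $\omega$ on the coordinates revealed after step $j$, and $\omega'$ elsewhere. Then $u^0$ has the law of $\omega$, $\Phi(u^0)=\Phi(\omega)$, and the last $u^j$ is $\omega'$. So the covariance equals $\E[\Phi(\omega)(T(u^0)-T(\omega'))]$. Given that step $j$ reveals $\omega_S$, the pair $(u^{j-1},u^j)$ has the law of $(\omega,\omega^S)$. Telescoping gives \eqref{eq:osss}.

Our algorithm picks uniformly one of $\lfloor r\rfloor$ unit-spaced horizontal lines through $b$. It explores the edges of $3b$ that meet this line, and their open clusters in $3b$. Every ring meets the line, so this determines $\Phi$. If $\omega_S$ is revealed, then $S$ is within distance $3$ of the line or of an open path that meets it. Hence
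$$\pi_S\le\frac Cr\sum_{j=1}^{\lfloor r\rfloor}j^{-c}\le Cr^{-c}.$$
The Gaussian $L^1$ Poincar\'e inequality \cite{Pi}, applied in the coordinate $\omega_S$, gives $\E|T(\omega)-T(\omega^S)|\le\sqrt{\pi/2}\,\E|\nabla_ST|$. By \eqref{eq:grad} and \eqref{eq:osss}, $\Cov(\Phi,T)\le Cr^{-c}$. On the other hand, \eqref{eq:rsw} gives
$$\Cov(\Phi,T)=\P(T\le0)\,\E T_++\P(T>0)\,\E T_-\ge c\,\E|T| .\qedhere$$
\end{proof}

Set $\delta=\beta^{-6}$ and $R=\beta^{C_1}$, with $C_1$ a large universal constant, and fix a tiling of the plane by $R$-boxes. Recall that $B_0=[0,M]^2$ with $M=\sqrt L$. Let $\cE$ be the event that the following two properties hold.
\begin{enumerate}
\item[(E1)] $|f(x)-f(y)|\le1/\beta$ for all $x,y\in5B_0$ with $|x-y|\le\delta$.
\item[(E2)] Each $R$-box of the tiling that meets $3B_0$ has a \emph{low} ring, on which $f\le2/\beta$, and a \emph{high} ring, on which $f\ge-2/\beta$. Both have length at most $16R^2/\delta$.
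\end{enumerate}

\begin{cor}\label{cor:good}
$\P(\cE^c)\le e^{-\beta^3}$.
\end{cor}
\begin{proof}
On a $3\delta$-box the increments of $f$ have variance $O(\delta)$, and the oscillation has mean $O(\sqrt\delta)$. By \eqref{eq:conc}, (E1) fails with probability at most $CL\delta^{-2}e^{-c\beta^4}$. Let $r=R/\beta^4$, and call an $r$-box good if its threshold $T$ is at most $1/\beta$. By Lemma~\ref{lem:threshold}, this has probability at least $p_0$ once $C_1$ is large. By Lemmas~\ref{lem:peierls} and~\ref{lem:top}(ii), outside an event of probability $CLe^{-c\beta^4}$, each relevant $R$-box has a lattice ring with $f\le1/\beta$ at all edge midpoints. On (E1), this ring is low. It is self-avoiding, so its length is at most $16R^2/\delta$. High rings are obtained from $-f$.
\end{proof}

\subsection{Proof of the upper bound in (\ref{eq:goal})}

We use an induction over scales, as in fractal percolation \cite{CCD}. Let $\varrho=e^{-3}\delta/(2000R)$ and $q_n=\P(\sD_n(B_0)<M\varrho^n)$. We claim that $q_n\le L^{-3}$ for all $n$. Clearly $q_0=0$.

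Assume the claim for $n$, and tile $3B_0$ by $9L^2$ boxes of side $Ms_1=1/M$. Call a tile bad if its distance to the boundary of its triple, for the field $\varphi_{n+1}-\varphi_1$, is less than $(M/L)\varrho^n$. Each tile is bad with probability $q_n$. Call tiles \emph{separated} if their triples are pairwise at least $6/M$ apart. Separated tiles are independent, so four separated bad tiles exist with probability at most $(9L^2q_n)^4\le9^4L^{-4}$. Suppose that they do not exist and that $\cE$ holds.

Consider a path in $3B_0$ from $B_0$ to $\partial(3B_0)$. For each integer $0\le i\le M/(10R)$, the path has a point at $\ell^\infty$-distance $10Ri$ from its start. It crosses the high ring of an $R$-box containing that point, say at $z_i$. For each integer $0\le j\le\delta M/100$, select a tile containing a point of the path at $\ell^\infty$-distance $10j/M$ from $z_i$. In this way we select at least $\delta L/(1000R)$ separated tiles. By (E1), $\beta f\ge-3$ on their triples. The path joins each selected tile to the boundary of its triple, and at most three of them are bad. Its $w_{n+1}$-weight is therefore at least
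$$\frac{\delta L}{2000R}\cdot e^{-3}\cdot\frac ML\varrho^n=M\varrho^{n+1}.$$
Thus $q_{n+1}\le e^{-\beta^3}+9^4L^{-4}\le L^{-3}$, which proves the claim.

A ring around $10B_0$ meets one of $900$ fixed translates of $B_0$ and leaves its triple. Hence $\P(\sR_n(10B_0)\ge M\varrho^n)\ge1/2$ for all $n$. Comparing with Proposition~\ref{prop:lfpp}(i), we obtain $\kappa\lambda\le\log(1/\varrho)\le C\log k$. \qed

\subsection{Proof of the lower bound in (\ref{eq:goal})}\label{sec:gain}

We will show that
\begin{equation}\label{eq:W1}
\E W_1\le C\sqrt{\frac{\log\beta}\beta}.
\end{equation}
Since $L^{-\lambda}\le\E W_1$ by \eqref{eq:lambda}, this gives $\kappa\lambda\ge(\frac14-o(1))\log k$, as required.

\medskip\noindent{\bf Step 1: the capped weight.}
Put
$$H=R^2/\delta^2,\qquad\rho(u)=\min\big\{H,\max\{e^{\beta u},H^{-2}\}\big\},\qquad\vartheta^2=\frac{3\log H}\beta .$$
The product $\rho(u)\rho(-u)$ is always at most $1$, and it equals $1/H$ when $|u|\ge2(\log H)/\beta$. Therefore
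\begin{equation}\label{eq:cap}
\E\big[\rho(f(0))\rho(-f(0))\big]\le\vartheta^2 .
\end{equation}
Let $\Delta$ be the distance in the plane for the length element $\rho(f)|dx|$. Choose $\ell\in[\sqrt M,2\sqrt M]$ such that $2M/\ell$ is an integer. By isotropy, $\E\Delta(x,y)$ takes the same value $\bar\Delta$ for all pairs with $|x-y|=\ell$. We claim that $\bar\Delta\le2\vartheta\ell$.

First we bound the variance, as is usual in first passage percolation (cf.\ \cite{De}). A geodesic between such a pair has Euclidean length at most $H^3\ell$, so it meets at most $CH^3\ell$ triples of unit squares $S$. Resampling the white noise in $S$ changes $f$ only in $3S$. If the geodesic avoids $3S$, the distance does not increase. Otherwise it increases by at most $5H$, since we can join the first and last visits to $3S$ by a segment. The Efron--Stein inequality gives $\Var\Delta(x,y)\le CH^5\ell$.

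The pairs at distance $\ell$ in $[0,\ell]^2$ have an $(\ell/H^2)$-net of at most $CH^8$ such pairs, and $\Delta$ is $H$-Lipschitz in each variable. By Chebyshev's inequality, with probability at least $1-CH^{15}/\ell=1-o(1)$,
\begin{equation}\label{eq:allpairs}
\Delta(x,y)\ge\bar\Delta-3\ell/H\qquad\text{for all }x,y\in[0,\ell]^2\text{ with }|x-y|=\ell .
\end{equation}
Now apply Lemma~\ref{lem:bes} on $[0,\ell]^2$, with $\rho_1=\rho(f)$ and $\rho_2=\rho(-f)$. By \eqref{eq:cap}, $a_1a_2\le2\vartheta^2\ell^2$ with probability at least $1/2$. The variables $a_1$ and $a_2$ have the same law, so $\P(a_1\le\sqrt2\,\vartheta\ell)\ge1/4$. Every left--right crossing contains two points at distance exactly $\ell$. With \eqref{eq:allpairs}, this gives $\bar\Delta\le(\sqrt2\,\vartheta+3/H)\ell\le2\vartheta\ell$.

\medskip\noindent{\bf Step 2: a ring of small capped weight.}
Divide $\partial(2B_0)$ into $8M/\ell$ segments of length $\ell$. Let $Z$ be twice the sum of the $\Delta$-distances between their endpoints, so that $\E Z\le32\vartheta M$. Join the endpoints of each segment by a polygonal path whose weight is at most twice their $\Delta$-distance. Each path has Euclidean length at most $2H^3\ell\le M/100$. Their union therefore contains a ring $\Gamma$ around $B_0$, lying within $M/100$ of $\partial(2B_0)$, with $\int_\Gamma\rho(f)|dx|\le Z$.

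\medskip\noindent{\bf Step 3: removing the cap.}
Work on $\cE$. Mark an $R$-box of the tiling if it contains a point $z\in\Gamma$ with $e^{\beta f(z)}>H$. By (E1), $\rho(f)\ge H/e$ on $B(z,\delta)$. So $\Gamma$ has capped weight at least $H\delta/e$ in the open triple of each marked box, and at most $9eZ/(H\delta)$ boxes are marked. By (E2), the low ring of each has $w_1$-weight at most $16e^2R^2/\delta=16e^2H\delta$. These rings thus have total $w_1$-weight at most $CZ$.

Treat the marked boxes one at a time. For each, replace every excursion of the current closed curve inside its low ring by an arc of that ring. Each replacement is a homotopy within a triple, so the winding number about $B_0$ does not change. Every point of the final curve lies on one of the low rings, or is a point of $\Gamma$ outside all marked boxes. At points of the second kind, $e^{\beta f}\le\rho(f)$. So the final curve contains a central ring $\Gamma'$ around $B_0$ with $w_1(\Gamma')\le CZ$.

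By (E1), $\beta f$ oscillates by at most $1$ on the triple of a $(1/M)$-box in $3B_0$. Thus \eqref{eq:Wring} gives $W_1\le CZ/M$ on $\cE$. The first inequality in \eqref{eq:W2}, together with \eqref{eq:conc}, gives $\E W_1^2\le e^{C\beta^2}$. By Corollary~\ref{cor:good},
$$\E W_1\le C\vartheta+e^{C\beta^2}e^{-\beta^3/2}\le C\vartheta .$$
As $H$ is a fixed power of $\beta$, this is \eqref{eq:W1}. The proof of Theorem~\ref{thm:rate} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Ad} R.~J. Adler. \emph{An Introduction to Continuity, Extrema, and Related Topics for General Gaussian Processes}. IMS, 1990.

\bibitem{AK} S. Andres and N. Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem{AKKM} S. Andres, N. Kajino, K. Kavvadias and J. Miller. Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

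\bibitem{Ang} M. Ang. Comparison of discrete and continuum Liouville first passage percolation. \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{Ber} N. Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

\bibitem{Be} A.~S. Besicovitch. On two problems of Loewner. \emph{J. London Math. Soc.} 27 (1952).

\bibitem{BDG} M. Biskup, J. Ding and S. Goswami. Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field. \emph{Comm. Math. Phys.} 373 (2020).

\bibitem{CC} C. Cardoso-Perell\'o and A. Contreras-Hip. Improved bounds for the Hausdorff dimension of Liouville quantum gravity. arXiv:2612.08222.

\bibitem{CCD} J.~T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988).

\bibitem{De} V. Dewan. Variance bounds for Gaussian first passage percolation. arXiv:2108.13916.

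\bibitem{DGo} J. Ding and S. Goswami. Upper bounds on Liouville first passage percolation and Watabiki's prediction. arXiv:1610.09998.

\bibitem{DG} J. Ding and E. Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374 (2020).

\bibitem{DZZ17} J. Ding, O. Zeitouni and F. Zhang. On the Liouville heat kernel for $k$-coarse MBRW and nonuniversality. arXiv:1701.01201.

\bibitem{DZZ18} J. Ding, O. Zeitouni and F. Zhang. Heat kernel for Liouville Brownian motion and Liouville graph distance. \emph{Comm. Math. Phys.} 371 (2019).

\bibitem{DZ} J. Ding and F. Zhang. Non-universality for first passage percolation on the exponential of log-correlated Gaussian fields. arXiv:1506.03293.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd edition. De Gruyter, 2011.

\bibitem{GRV} C. Garban, R. Rhodes and V. Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016).

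\bibitem{Ka} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{KST} L. K\"ohler-Schindler and V. Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172 (2023).

\bibitem{Le} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem{MRVZ} P. Maillard, R. Rhodes, V. Vargas and O. Zeitouni. Liouville heat kernel: regularity and bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem{Mu} S. Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. arXiv:2206.10724.

\bibitem{MV} S. Muirhead and H. Vanneuville. The sharp phase transition for level set percolation of smooth planar Gaussian fields. arXiv:1806.11545.

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. \emph{Proc. 46th FOCS}, 2005.

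\bibitem{Pi} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206, Springer, 1986.

\bibitem{Pitt} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10 (1982).

\bibitem{Ri} A. Rivera. Talagrand's inequality in planar Gaussian field percolation. arXiv:1905.13317.

\end{thebibliography}

\end{document}
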